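\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Cyclicity in Dirichlet spaces by a covering argument]
{Cyclicity and invariant subspaces in Dirichlet spaces by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cD(\mu)$ be the Dirichlet space of a finite positive measure $\mu$ on the unit circle. El-Fallah, Elmadani and Kellay proved that the Brown--Shields conditions characterize cyclicity for functions whose zero set meets the support of $\mu$ in a countable set. We give a short and elementary proof. The zeros are treated one at a time, and compactness stops the process after finitely many steps. The same argument recovers their description of the invariant subspaces when $\mu$ has countable support.
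\end{abstract}

\maketitle

\section{Introduction}

By Beurling's theorem \cite{B}, a function is cyclic for the shift on the Hardy space $H^2$ exactly when it is outer. In the classical Dirichlet space, Brown and Shields \cite{BS} found a second necessary condition, that the radial zero set have logarithmic capacity zero, and asked whether the two conditions suffice. They do when the function has countably many zeros on the circle, in the wide sense defined below; this is due to Hedenmalm--Shields \cite{HS} and Richter--Sundberg \cite{RS3}. A recent preprint of Chen, Fang and Guo \cite{CFG} gives a counterexample in general. For Richter's spaces $\cD(\mu)$ \cite{Ri}, Guillot \cite{G} settled the case of finitely many atoms, and El-Fallah, Elmadani and Kellay \cite{EEK} the countable case. Their result was extended to superharmonic weights in \cite{BEEH}. The purpose of this paper is to simplify the proof of the results of \cite{EEK}.

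\medskip
Write $m$ and $dA$ for normalized length on the circle $\TT$ and normalized area on the disc $\DD$. Let $\mu$ be a finite positive measure on $\TT$, with Poisson integral $P_\mu$. The Hilbert space $\cD(\mu)$ is formed by the $f\in H^2$ for which
\[
\|f\|_\mu^2:=\|f\|_2^2+\cD_\mu(f)<\infty,\qquad \cD_\mu(f):=\int_\DD|f'|^2P_\mu\,dA .
\]
A closed subspace is \emph{invariant} if it is stable under multiplication by $z$. We write $[f]$ for the closure of the polynomial multiples of $f$, and call $f$ \emph{cyclic} if $[f]=\cD(\mu)$. The \emph{capacity} of $E\subset\TT$ is
\[
c_\mu(E):=\inf\Big(\int_\TT u^2\,dm+\int_\DD|\nabla P[u]|^2P_\mu\,dA\Big),
\]
where $u$ runs over the nonnegative functions in $L^2(\TT)$ with $u\ge1$ a.e.\ on a neighborhood of $E$, and $P[u]$ is the Poisson integral of $u$. For $\zeta\in\TT$, the symbol $f(\zeta)$ always means the radial limit. The two zero sets of $f$ are
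\[
\cZ_\TT(f):=\{\zeta\in\TT: f(\zeta)=0\},\qquad
\underline{\cZ}(f):=\{\zeta\in\overline\DD:\liminf_{z\to\zeta}|f(z)|=0\}.
\]
Finally, $\cM_\mu(E)$ is the set of $g\in\cD(\mu)$ that vanish on $E$ outside a set of capacity zero.

\medskip
Here are the two theorems of \cite{EEK}.

\begin{theor}\label{Th1}
Suppose that $f\in\cD(\mu)$ and that $\supp\mu\cap\underline{\cZ}(f)$ is countable. Then $f$ is cyclic if and only if $f$ is outer and $c_\mu(\cZ_\TT(f))=0$.
\end{theor}

\begin{theor}\label{Th2}
Suppose that $\supp\mu$ is countable. Every invariant subspace $\cM\neq\{0\}$ of $\cD(\mu)$ satisfies
\[
\cM=\Theta_\cM H^2\cap\cM_\mu(E),
\]
where $\Theta_\cM$ is the greatest common inner divisor of $\cM$ and
\[
E=\{\zeta\in\supp\mu:\ c_\mu(\{\zeta\})>0\text{ and }g(\zeta)=0\text{ for all }g\in\cM\}.
\]
\end{theor}

The proof in \cite{EEK} computes the spectrum of $z$ in quotients of the Banach algebra $\cD(\mu)\cap H^\infty$, passes to a division ideal at an isolated point of the spectrum, and applies Atzmon's Phragm\'en--Lindel\"of theorem for operators \cite{At}. It also relies on the Richter--Sundberg formula in terms of inner and outer factors, on their theorems about cut-off functions and intersections of invariant subspaces, and on an analytic version of $c_\mu$. Our proof of Theorem~\ref{Th1} uses none of these.

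The idea is as follows. Let $f$ be bounded and outer, with $c_\mu(\cZ_\TT(f))=0$, and let $\ell$ be a functional with $\ell(1)\ne0$. Given a zero $\zeta$ of $f$, we multiply the function $1$ by a factor that is $O(|f|)$ on some arc around $\zeta$, in such a way that $\ell$ remains nonzero on the product. We then do the same at the next zero, and so on. After finitely many steps the arcs cover all the zeros in $\supp\mu$, and the product lies in $[f]$. Hence $\ell$ does not annihilate $[f]$.

The new point is this covering argument, with the local statement behind it (Lemma~\ref{key}). The tools are known, and we reprove them in the form needed. Cutting an outer function along an arc is Korenblum's technique \cite{K}, brought to Dirichlet spaces by El-Fallah, Kellay and Ransford \cite{EKR1,EKR2}. Lemmas~\ref{cut}--\ref{shrink} are variants of their arguments and of \cite[Lemmas 4.1, 4.2, 5.1]{EEK}. Other borrowings are indicated where they occur.

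\medskip
Section 2 contains the background and Section 3 the local statement. Theorem~\ref{Th1} is proved in Section 4 and Theorem~\ref{Th2} in Section 5.

\section{Background on local Dirichlet integrals}

For $g\in H^2$ and $w\in\overline\DD$, put
\[
N_w(g):=\|q\|_2\quad\text{if } g=c+(z-w)q\text{ with } c\in\mathbb C,\ q\in H^2,
\]
and $N_w(g):=\infty$ if there is no such representation. Necessarily $c=g(w)$, even for $w\in\TT$, because $|q(rw)|\le\|q\|_2(1-r)^{-1/2}$. Thus $N_w(g)^2$ is the local Dirichlet integral of $g$ at $w$, and $N_w$ obeys the triangle inequality.

Apart from classical facts about $H^2$, we quote three results, all valid for every $\mu$. The third is needed only for Theorem~\ref{Th2}.

\begin{theo}[\cite{Ri,RS1}; see {\cite[Chapter 7]{EKMR}}]\label{douglas}
For $g\in H^2$ we have $\cD_\mu(g)=\int_\TT N_\lambda(g)^2\,d\mu(\lambda)$. The polynomials are dense in $\cD(\mu)$.
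\end{theo}

\begin{theo}[\cite{G}]\label{weak}
Each $g\in\cD(\mu)$ has finite radial limits outside a set of capacity zero, and
\[
c_\mu(\{\zeta\in\TT:|g(\zeta)|\ge t\})\le C\|g\|_\mu^2/t^2\qquad(t>0),
\]
with $C$ independent of $g$ and $t$. In particular, if $c_\mu(\{\zeta\})>0$, then $g\mapsto g(\zeta)$ is defined and continuous on all of $\cD(\mu)$.
\end{theo}

\begin{theo}[{\cite[Theorem 5.3]{RS2}}]\label{structure}
Every invariant subspace $\cM\ne\{0\}$ equals $\Theta_\cM H^2\cap[f]$ for some outer $f\in\cD(\mu)\cap H^\infty$.
\end{theo}

Let $\lambda\in\TT$, $g=g(\lambda)+(z-\lambda)q$ with $q\in H^2$, and $h\in H^\infty$. The identity $gh=g(\lambda)h+(z-\lambda)qh$ gives, with the convention $0\cdot\infty=0$,
\begin{align}
N_\lambda(gh)&\le|g(\lambda)|\,N_\lambda(h)+\|h\|_\infty N_\lambda(g),\label{prod}\\
|g(\lambda)|\,N_\lambda(h)&\le N_\lambda(gh)+\|h\|_\infty N_\lambda(g).\label{quot}
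\end{align}
Since $|g(\lambda)|\le|g(0)|+N_\lambda(g)$ and $N_\lambda(z^n)=\sqrt n$, it follows from \eqref{prod} that
\begin{equation}\label{growth}
\|z^ng\|_\mu=O(\sqrt n)\qquad(g\in\cD(\mu)).
\end{equation}
Also by \eqref{prod}, $\cA:=\cD(\mu)\cap H^\infty$ is an algebra. We say that $h_n\to h$ \emph{boundedly} if $h_n\to h$ pointwise on $\DD$ and $\sup_n(\|h_n\|_\infty+\cD_\mu(h_n))<\infty$. On bounded subsets of $\cD(\mu)$, pointwise convergence implies weak convergence. So \eqref{prod} shows that
\begin{equation}\label{conv}
h_n\to h\text{ boundedly and }g\in\cA\quad\Longrightarrow\quad gh_n\to gh\text{ weakly in }\cD(\mu).
\end{equation}

For $w\in\DD$, expanding the square gives
\begin{equation}\label{inside}
N_w(g)^2=\int_\TT\frac{|g(\eta)-g(w)|^2}{|\eta-w|^2}\,dm(\eta)
=\int_\TT\frac{|g(\eta)|^2-|g(w)|^2}{|\eta-w|^2}\,dm(\eta),
\end{equation}
and hence $N_w(g)\le\|g\|_2/(1-|w|)$. Writing $(z-\lambda)q=(z-r\lambda)q-(1-r)\lambda q$ and applying this bound to $q$, we get
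\begin{equation}\label{radial}
N_{r\lambda}(g)\le2N_\lambda(g)\qquad(\lambda\in\TT,\ 0<r<1).
\end{equation}

The next lemma is due to Richter and Sundberg \cite[\S5]{RS1}.

\begin{lem}\label{abel}
Let $g\in\cD(\mu)$ and $h=\sum a_nz^n\in H^\infty$, and suppose that $gh\in\cD(\mu)$. For every continuous linear functional $\ell$ on $\cD(\mu)$,
\[
\ell(gh)=\lim_{r\to1^-}\sum_{n\ge0}a_nr^n\ell(z^ng).
\]
In particular, $gh\in[g]$.
\end{lem}

\begin{proof}
Put $h_r(z)=h(rz)$. If $h=c+(z-r\lambda)q$, then $h_r=c+(z-\lambda)\,rq(rz)$. So $N_\lambda(h_r)\le N_{r\lambda}(h)\le2N_\lambda(h)$. By \eqref{prod} and \eqref{quot},
\[
N_\lambda(gh_r)\le2N_\lambda(gh)+3\|h\|_\infty N_\lambda(g)\qquad\mu\text{-a.e.}
\]
Therefore $gh_r$ is bounded in $\cD(\mu)$ and tends weakly to $gh$. By \eqref{growth}, the series $gh_r=\sum a_nr^nz^ng$ converges in norm.
\end{proof}

The reduction to bounded functions is usually made with the cut-off functions of \cite{RS2}. Following Sarason's Pythagorean pairs \cite{S} and Aleman's use of \eqref{inside} in \cite{Al}, we can make it directly.

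\begin{lem}\label{bounded}
Let $f\in\cD(\mu)$ be outer, and let $F$ be an outer function with $|F|^2=1+|f|^2$ a.e.\ on $\TT$. Then $F\in\cD(\mu)$, $\|f/F\|_\infty\le1$ and $f/F\in[f]$.
\end{lem}

\begin{proof}
The outer functions $1/F$ and $f/F$ are bounded, and $|1/F|^2+|f/F|^2=1$ a.e.\ on $\TT$. By subharmonicity, $|F|^2\ge1+|f|^2$ on $\DD$. Now \eqref{inside} and \eqref{radial} give
\[
N_{r\lambda}(F)\le N_{r\lambda}(f)\le2N_\lambda(f).
\]
If $N_\lambda(f)<\infty$, the functions $(F-F(r\lambda))/(z-r\lambda)$ thus have a weak limit point $q$ in $H^2$ as $r\to1$, and $F-(z-\lambda)q$ is constant. Hence $N_\lambda(F)\le2N_\lambda(f)$, and $F\in\cD(\mu)$. Since $|(f/F)'|\le|f'|+|F'|$, we have $f/F\in\cD(\mu)$. Apply Lemma~\ref{abel} with $g=f$ and $h=1/F$.
\end{proof}

\section{Local ideals of $\cD(\mu)\cap H^\infty$}

Throughout this section, $f\in\cA$ is outer and $\|f\|_\infty\le1$. For $\zeta\in\TT$, let
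\[
\cJ_\zeta:=\{h\in\cA:\ h/f\text{ is essentially bounded on some open arc containing }\zeta\}.
\]
This is an ideal of $\cA$, and it contains $f$. For a measurable set $B\subset\TT$, let
\[
f_B(z):=\exp\int_B\frac{\eta+z}{\eta-z}\log|f(\eta)|\,dm(\eta).
\]
Then $\|f_B\|_\infty\le1$, and a.e.\ we have $|f_B|=|f|$ on $B$ and $|f_B|=1$ off $B$. Moreover $f_Bf_{\TT\setminus B}$ is a unimodular multiple of $f$, and $f_B\to1$ pointwise as $m(B)\to0$. One estimate on $f_B$ is all we need.

\begin{lem}\label{cut}
Let $\lambda\in\TT$ and $0<d\le2$, and suppose that $\dist(\lambda,B)\ge d$. Then $|f_B(\lambda)|=1$ and $N_\lambda(f_B)\le C_f/d^2$, where $C_f=8+8\log(1/|f(0)|)$.
\end{lem}

\begin{proof}
The integral defining $f_B$ is holomorphic near $\lambda$ and purely imaginary at $\lambda$. For $z\in\DD$ with $|z-\lambda|\le d/2$,
\[
|f_B'(z)|\le\int_B\frac{2}{|\eta-z|^2}\log\frac1{|f(\eta)|}\,dm(\eta)\le\frac{C_f}{d^2}.
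\]
So $|f_B(z)-f_B(\lambda)|/|z-\lambda|\le C_f/d^2$ for these $z$. For the other $z\in\DD$, the same quotient is at most $4/d\le8/d^2$.
\end{proof}

\begin{lem}\label{global}
If $g\in\cA$ belongs to $\cJ_\zeta$ for every $\zeta\in\supp\mu$, then $g\in[f]$.
\end{lem}

\begin{proof}
By compactness, $g/f$ is essentially bounded on $V=\{\eta\in\TT:\dist(\eta,\supp\mu)<d\}$ for some $d\in(0,2]$. Put
\[
B_n=\{\eta\in\TT\setminus V:|f(\eta)|<1/n\}.
\]
Then $m(B_n)\to0$, so $f_{B_n}\to1$ boundedly by Lemma~\ref{cut}. The function $gf_{B_n}/f$ is essentially bounded on $V$, on $B_n$, and on the rest of $\TT$. As $f$ is outer, it belongs to $H^\infty$. By Lemma~\ref{abel}, $gf_{B_n}\in[f]$, and \eqref{conv} gives $g\in[f]$.
\end{proof}

\begin{lem}\label{shrink}
For every $\zeta\in\TT$, some sequence in $\cJ_\zeta$ tends boundedly to $(z-\zeta)^4$.
\end{lem}

\begin{proof}
Let $I$ be a short open arc containing $\zeta$, with endpoints $a,b$, and put $p=(z-a)^2(z-b)^2$. For $\lambda\in\TT\setminus\{a,b\}$ and $d=\min(|\lambda-a|,|\lambda-b|)$, we have
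\[
N_\lambda(f_I)\le N_\lambda(f)+C_f/d^2 .
\]
Indeed, for $\lambda\notin I$ this follows from Lemma~\ref{cut} with $B=I$. For $\lambda\in I$, use Lemma~\ref{cut} with $B=\TT\setminus I$, and then \eqref{quot} with $g=f_{\TT\setminus I}$ and $h=f_I$.

Now $|p(\lambda)|\le4d^2\le16$ and $N_\lambda(p)\le\|p'\|_\infty\le32$. So \eqref{prod} gives
\[
N_\lambda(pf_I)\le16N_\lambda(f)+4C_f+32,
\]
and this holds at $\lambda=a,b$ too, since $p$ vanishes there. Thus $\cD_\mu(pf_I)$ is bounded independently of $I$. Also $\|pf_I\|_\infty\le16$, and $|pf_I|\le16|f|$ a.e.\ on $I$, so $pf_I\in\cJ_\zeta$. Let $I$ shrink to $\zeta$.
\end{proof}

We come to the local statement. For Theorem~\ref{Th1} only $\phi=1$ is needed, and Case 2 of the proof does not then occur.

\begin{lem}\label{key}
Let $\zeta\in\TT$ and let $\phi\in\cA$ be outer. Assume that
\begin{equation}\label{hyp}
c_\mu(\{\zeta\})>0\ \text{ and }\ f(\zeta)=0\quad\Longrightarrow\quad\phi(\zeta)=0.
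\end{equation}
Let $\ell$ be a continuous linear functional on $\cD(\mu)$, and let $g\in\phi\cA$ satisfy $\ell(g)\ne0$. Then $\ell(gh)\ne0$ for some $h\in\cJ_\zeta$.
\end{lem}

\begin{proof}
Normalize $\ell$ so that $\ell(g)=1$, and suppose that $\ell$ vanishes on $g\cJ_\zeta$. Since $\cJ_\zeta$ is an ideal, Lemma~\ref{shrink} and \eqref{conv} give
\[
\ell\big(z^n(z-\zeta)^4g\big)=0\qquad(n\ge0).
\]
This says that the fourth differences of the sequence $\zeta^{-n}\ell(z^ng)$ vanish. The sequence is therefore a polynomial in $n$, and by \eqref{growth} it is constant. (This step is taken from the end of the proof of \cite[Lemma 4.4]{EEK}.) So $\ell(z^ng)=\zeta^n$, and Lemma~\ref{abel} yields
\begin{equation}\label{eval}
\ell(gh)=\lim_{r\to1^-}h(r\zeta)\qquad\text{whenever }h\in H^\infty\text{ and }gh\in\cD(\mu).
\end{equation}
Taking $h=f\in\cJ_\zeta$, we find $f(\zeta)=0$. By \eqref{hyp}, only two cases are left.

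\smallskip
\emph{Case 1: $c_\mu(\{\zeta\})=0$.} As in Brown and Cohn \cite{BC}, we exponentiate. Take a minimizing sequence $(u_n)$ in the definition of $c_\mu(\{\zeta\})$, and put
\[
h_n(z)=\exp\Big(-\int_\TT\frac{\eta+z}{\eta-z}\,u_n(\eta)\,dm(\eta)\Big).
\]
Then $|h_n|=e^{-P[u_n]}\le1$, $|h_n'|\le|\nabla P[u_n]|$, and $u_n\to0$ in $L^2(\TT)$. So $h_n\to1$ boundedly, and $\ell(gh_n)\to1$. But $u_n\ge1$ a.e.\ near $\zeta$, so \eqref{eval} gives $|\ell(gh_n)|\le1/e$, a contradiction.

\smallskip
\emph{Case 2: $\phi(\zeta)=0$.} As in \cite[Theorem 4.3]{RS2}, we take powers. Fix a branch of $\log\phi$. Since $|(\phi^{1+1/n})'|\le2\|\phi\|_\infty^{1/n}|\phi'|$, we have $\phi^{1+1/n}\to\phi$ boundedly. As $g/\phi\in\cA$, the functions $g\phi^{1/n}$ lie in $\cA$ and tend weakly to $g$. So $\ell(g\phi^{1/n})\to1$. But \eqref{eval} gives $\ell(g\phi^{1/n})=0$, again a contradiction.
\end{proof}

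\section{Cyclicity in $\cD(\mu)$}

For an outer function $f$, let $K(f)$ be the set of $\zeta\in\supp\mu$ such that $1/f$ is essentially bounded on no open arc containing $\zeta$. It is a compact subset of $\supp\mu\cap\underline{\cZ}(f)$.

\begin{prop}\label{main}
Let $f,\phi\in\cA$ be outer. If $K(f)$ is countable and \eqref{hyp} holds at each of its points, then $\phi\in[f]$.
\end{prop}

\begin{proof}
We may assume that $\|f\|_\infty\le1$. Suppose that $\phi\notin[f]$, and choose a continuous linear functional $\ell$ that vanishes on $[f]$ but not at $\phi$. List the points of $K(f)$ as $\zeta_1,\zeta_2,\dots$ (the list may be finite or empty). Applying Lemma~\ref{key} repeatedly, we obtain $h_j\in\cJ_{\zeta_j}$ such that
\[
\ell(\phi h_1\cdots h_j)\ne0\qquad\text{for every }j.
\]
Let $I_j$ be an open arc containing $\zeta_j$ on which $h_j/f$ is essentially bounded. Since $K(f)$ is compact, it is covered by $I_1,\dots,I_n$ for some $n\ge0$.

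The function $g=\phi h_1\cdots h_n$ lies in $\cJ_\zeta$ for each $\zeta\in K(f)$, because one of its factors does. It lies in $\cJ_\zeta$ for the remaining $\zeta\in\supp\mu$ too, because there $1\in\cJ_\zeta$. By Lemma~\ref{global}, $g\in[f]$. This contradicts $\ell(g)\neq0$.
\end{proof}

\subsection*{Proof of Theorem \ref{Th1}}
Suppose that $f$ is cyclic, and choose polynomials $p_n$ with $p_nf\to1$ in $\cD(\mu)$. The convergence also holds in $H^2$, so $f$ is outer. Since $1-p_nf=1$ on $\cZ_\TT(f)$, Theorem~\ref{weak} gives $c_\mu(\cZ_\TT(f))\le C\|1-p_nf\|_\mu^2\to0$.

Conversely, suppose that $f$ is outer and $c_\mu(\cZ_\TT(f))=0$. Let $f_0=f/F$ be the bounded outer function of Lemma~\ref{bounded}. Since $|f_0|^{-2}=1+|f|^{-2}$ a.e.\ on $\TT$, the set $K(f_0)=K(f)$ is countable. If $c_\mu(\{\zeta\})>0$, then $f(\zeta)$ and $F(\zeta)$ exist and are finite by Theorem~\ref{weak}. Moreover $f(\zeta)\ne0$ by hypothesis, so $f_0(\zeta)\ne0$. Proposition~\ref{main} therefore applies to $f_0$ and $\phi=1$, and gives $1\in[f_0]\subset[f]$. As the polynomials are dense, $f$ is cyclic.\qed

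\section{Invariant subspaces of $\cD(\mu)$}

\subsection*{Proof of Theorem \ref{Th2}}
By Theorem~\ref{structure}, $\cM=\Theta_\cM H^2\cap[f]$ with $f\in\cA$ outer. Put
\[
E_f=\{\zeta\in\supp\mu:\ c_\mu(\{\zeta\})>0\text{ and }f(\zeta)=0\}.
\]
Every point of $E_f$ has positive capacity, so $\cM_\mu(E_f)$ consists of the functions that vanish at all points of $E_f$. By Theorem~\ref{weak}, it is an invariant subspace. It contains the outer function $f$, so its greatest common inner divisor is $1$. By Theorem~\ref{structure} again, $\cM_\mu(E_f)=[\phi]$ for some outer $\phi\in\cA$.

The set $K(f)\subset\supp\mu$ is countable, and \eqref{hyp} holds on it because $\phi$ vanishes on $E_f$. Proposition~\ref{main} gives $\phi\in[f]$, and hence $[f]=\cM_\mu(E_f)$. In particular, every member of $\cM$ vanishes on $E_f$, that is, $E_f\subset E$. Consequently
\[
\cM\subset\Theta_\cM H^2\cap\cM_\mu(E)\subset\Theta_\cM H^2\cap\cM_\mu(E_f)=\cM,
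\]
and equality holds throughout.\qed

\section{Final remarks}

\begin{itemize}
\item Countability is used only to list the points of $K(f)$ in Proposition~\ref{main}. Lemma~\ref{key} holds at any point satisfying \eqref{hyp}, however many zeros of $f$ lie nearby. This is why we never need an isolated zero, nor any control on the lengths of the arcs $I_j$.

\item For $\mu=m$, points have capacity zero. Section 4 then gives the theorem of \cite{HS,RS3} for the classical Dirichlet space, without resolvent estimates.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} A. Aleman, Hilbert spaces of analytic functions between the Hardy and the Dirichlet space, \emph{Proc. Amer. Math. Soc.} 115 (1992), 97--104.

\bibitem{At} A. Atzmon, Operators which are annihilated by analytic functions and invariant subspaces, \emph{Acta Math.} 144 (1980), 27--63.

\bibitem{BEEH} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani, A. Hanine, Superharmonically weighted Dirichlet spaces, arXiv:2605.13787 (2026).

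\bibitem{B} A. Beurling, On two problems concerning linear transformations in Hilbert space, \emph{Acta Math.} 81 (1949), 239--255.

\bibitem{BC} L. Brown, W. Cohn, Some examples of cyclic vectors in the Dirichlet space, \emph{Proc. Amer. Math. Soc.} 95 (1985), 42--46.

\bibitem{BS} L. Brown, A. L. Shields, Cyclic vectors in the Dirichlet space, \emph{Trans. Amer. Math. Soc.} 285 (1984), 269--303.

\bibitem{CFG} B. Chen, X. Fang, F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997 (2026).

\bibitem{EEK} O. El-Fallah, Y. Elmadani, K. Kellay, Cyclicity and invariant subspaces in Dirichlet spaces, \emph{J. Funct. Anal.} 270 (2016), 3262--3279; arXiv:1411.4977.

\bibitem{EKMR} O. El-Fallah, K. Kellay, J. Mashreghi, T. Ransford, \emph{A Primer on the Dirichlet Space}, Cambridge University Press, 2014.

\bibitem{EKR1} O. El-Fallah, K. Kellay, T. Ransford, On the Brown--Shields conjecture for cyclicity in the Dirichlet space, \emph{Adv. Math.} 222 (2009), 2196--2214.

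\bibitem{EKR2} O. El-Fallah, K. Kellay, T. Ransford, Cantor sets and cyclicity in weighted Dirichlet spaces, \emph{J. Math. Anal. Appl.} 372 (2010), 565--573.

\bibitem{G} D. Guillot, Fine boundary behavior and invariant subspaces of harmonically weighted Dirichlet spaces, \emph{Complex Anal. Oper. Theory} 6 (2012), 1211--1230.

\bibitem{HS} H. Hedenmalm, A. Shields, Invariant subspaces in Banach spaces of analytic functions, \emph{Michigan Math. J.} 37 (1990), 91--104.

\bibitem{K} B. Korenblum, Invariant subspaces of the shift operator in a weighted Hilbert space, \emph{Math. USSR-Sb.} 18 (1972), 111--138.

\bibitem{Ri} S. Richter, A representation theorem for cyclic analytic two-isometries, \emph{Trans. Amer. Math. Soc.} 328 (1991), 325--349.

\bibitem{RS1} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, \emph{Michigan Math. J.} 38 (1991), 355--379.

\bibitem{RS2} S. Richter, C. Sundberg, Multipliers and invariant subspaces in the Dirichlet space, \emph{J. Operator Theory} 28 (1992), 167--186.

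\bibitem{RS3} S. Richter, C. Sundberg, Invariant subspaces of the Dirichlet shift and pseudocontinuations, \emph{Trans. Amer. Math. Soc.} 341 (1994), 863--879.

\bibitem{S} D. Sarason, Unbounded Toeplitz operators, \emph{Integral Equations Operator Theory} 61 (2008), 281--298.

\end{thebibliography}

\end{document}
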